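\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of a highly uniform prime number theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the prime number theorem of Kaneko and Thorner, which holds once $x$ exceeds a power of the analytic conductor and whose error term is read off from the zero-free region. The underlying log-free bound for zeros is proved with the three circles theorem and the Poisson integral, without power sums or mollifiers. The range of $x$ and the dependence on the degree both improve. One exponent in our error term depends on an auxiliary parameter $A$. It does so in the original proof as well, though not in the original statement.
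\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

We give a new proof of the prime number theorem of Kaneko and Thorner \cite{KT} for their class $\mathfrak{S}(m)$, which refines a class introduced by Soundararajan and Thorner \cite{ST}. Let $m\geq1$ be an integer. A member $L(s,\pi)$ of $\mathfrak{S}(m)$ has the following six properties.\footnote{The constants $c_1,c_2,\ldots$ are positive and absolute, as are all implied constants without a subscript. Zeros are counted with multiplicity. We omit from (B) a condition on ramified primes that we never use.}
\begin{enumerate}[(A)]
\item (\emph{Euler product}.) For $\re(s)>1$, the function $L(s,\pi)$ is an absolutely convergent Dirichlet series, equal to the absolutely convergent product $\prod_p\prod_{j=1}^m(1-\alpha_{j,\pi}(p)p^{-s})^{-1}$. With $\Lambda(n)$ the von Mangoldt function, write
\[
-\frac{L'}{L}(s,\pi)=\sum_{n=1}^\infty\frac{a_\pi(n)\Lambda(n)}{n^s}.
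\]
\item (\emph{Functional equation}.) Let $r_\pi\in[0,m]$ be the order of the pole at $s=1$. For some integer $q_\pi\geq1$ and some $\mu_\pi(j)\in\mathbb{C}$, the function
\[
\Lambda(s,\pi)=(s(1-s))^{r_\pi}q_\pi^{s/2}L(s,\pi)\,\pi^{-ms/2}\prod_{j=1}^m\Gamma\Big(\frac{s+\mu_\pi(j)}{2}\Big)
\]
is entire of order $1$, and $\Lambda(s,\pi)=\kappa_\pi\overline{\Lambda(1-\bar s,\pi)}$ with $|\kappa_\pi|=1$. Its zeros $\rho=\beta+i\gamma$ are called nontrivial. The analytic conductor is $C(\pi)=q_\pi\prod_j(|\mu_\pi(j)|+3)$.
\item (\emph{Local bounds}.) We have $|\alpha_{j,\pi}(p)|\leq p^{1-1/m}$ and $\re(\mu_\pi(j))\geq-1+1/m$.
\item (\emph{Average bounds}.) There is a constant $c_1\geq1$ such that for $\theta>0$ and $T\geq1$,
\begin{gather}
\sum_{n=1}^\infty\frac{|a_\pi(n)|\Lambda(n)}{n^{1+\theta}}\leq\frac m\theta+m\log C(\pi)+O(m^2),\label{eq:D1}\\
\sum_{x<n\leq xe^{1/T}}|a_\pi(n)|\Lambda(n)\ll\frac{mx}{T}\qquad\text{if }x\geq c_1m^{182m^4}(C(\pi)T)^{144m^3}.\label{eq:D2}
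\end{gather}
\item (\emph{Zero-free region}.) There are no zeros with $\re(s)\geq1$. Moreover, a function $\delta_\pi\colon[0,\infty)\to(0,\frac12)$ is given such that, for each $T>0$, the region $\re(s)\geq1-\delta_\pi(T+3)$, $|\im(s)|\leq T$ contains at most one zero of $L(s,\pi)$, necessarily real.
\item (\emph{Zero repulsion}.) Let $\beta_0$ be the largest real zero exceeding $\max\{\frac34,1-\delta_\pi(3)\}$, and put $\beta_0=\frac12$ if there is none. If $\beta_0>\frac12$, then $\beta_0$ is simple, $1-\beta_0\geq C(\pi)^{-c_2m}$, and every other nontrivial zero satisfies
\[
1-\beta\geq\frac{c_3}{Q}\log\frac{c_4}{(1-\beta_0)Q},\qquad Q=m\log(C(\pi)(|\gamma|+3)^m).
\]
\end{enumerate}

\begin{theorem}\label{thm:main}
There are constants $c_5,c_6,c_7$ with the following property. Let $L(s,\pi)\in\mathfrak{S}(m)$, and put
\[
\eta_\pi(x)=\inf_{t\geq3}(\delta_\pi(t)\log x+\log t).
\]
If $A\geq2$ and $x\geq C(\pi)^{c_5Am^4}$, then
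\[
\sum_{n\leq x}a_\pi(n)\Lambda(n)=r_\pi x-\frac{x^{\beta_0}}{\beta_0}+O\Big(\Big(x-\frac{x^{\beta_0}}{\beta_0}\Big)\big(x^{-c_6/(Am^3)}+e^{c_7m}e^{-(1-\frac1A)\eta_\pi(x)}\big)\Big).
\]
\end{theorem}

For comparison, \cite[Theorem 1.1]{KT} states the same formula for $A\geq2$ and $x\geq C(\pi)^{c_8A^2m^5}$ with the error term
\begin{equation}\label{eq:KT}
O\Big(\Big(x-\frac{x^{\beta_0}}{\beta_0}\Big)\big(m^5x^{-c_9/m^4}+m^{c_{10}m^3}A^2e^{-(1-\frac1A)\eta_\pi(x)}\big)\Big).
\end{equation}
Theorem \ref{thm:main} has a wider range of $x$ and a smaller second term. Its first term is at least as good when $A\leq4m$.

\begin{remark}
The exponent $c_9/m^4$ in \eqref{eq:KT} is printed as independent of $A$. We do not prove this for arbitrarily large $A$, and the argument in \cite{KT} does not give it either. There the smoothing parameter is $\varepsilon=\min\{\frac15,2A\ell x^{-1/(2A\ell)}\}$ with $\ell\asymp Am^3$, and removing the smoothing costs $\varepsilon x$ \cite[Lemmata 4.2 and 4.4]{KT}. This yields an exponent of order $1/(A^2m^3)$. The value used in \cite[Section 4.3]{KT} is the one for $A=4$. Thus Theorem \ref{thm:main} contains everything that argument establishes. Corollary \ref{cor:KT} lists the cases in which we obtain \eqref{eq:KT} exactly as printed.
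\end{remark}

The proof in \cite{KT} rests on the log-free zero density estimate of \cite{ST}, rerun so as to track the dependence on $m$. That estimate follows Gallagher \cite{Gallagher} in applying Tur\'an's second main theorem to high derivatives of $L'/L$. The recent work of Thorner \cite{Thorner} also detects zeros in this way, and refers to \cite{KT} for the passage to primes. The proofs of Linnik's theorem in \cite{FI,MMT} need no density estimate, but they do not treat $\mathfrak{S}(m)$ or give an error term like \eqref{eq:KT}.

Our argument is simpler in three ways. First, we detect a zero as a residue of $L'/L$ and apply the three circles theorem once. There are no power sums or high derivatives, and no ranges of primes to be cut off and estimated. Second, one Poisson integral sums over all zeros simultaneously, whatever their distance from $\re(s)=1$. Third, we use the resulting bound at a single height, with an explicit weight of fixed smoothness. This removes the $\ell$-fold smoothing, the dyadic decomposition, and the density estimate with repulsion in \cite{KT}. Beyond (A)--(F), we use only textbook analysis.

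Several ideas are borrowed. The plan of showing that a zero makes a sum over large primes large, and then bounding that sum in mean square by a Brun--Titchmarsh inequality, is that of \cite{Gallagher,ST}. Lemma \ref{lem:mean} is a form of Gallagher's mean value lemma. The choice of a circle by Chebyshev's inequality comes from the proof of Tur\'an's theorem \cite[Chapter 5]{Montgomery}, and convexity arguments already occur in Linnik's work \cite{Linnik}. The way $\eta_\pi(x)$ enters Lemma \ref{lem:sum} follows \cite{Pintz,TZ,KT}.

Section \ref{sec:app} records the consequences for the results of \cite{KT}. Section \ref{sec:zeros} proves the bound for zeros, Section \ref{sec:proof} proves Theorem \ref{thm:main}, and Section \ref{sec:cor} proves Corollary \ref{cor:KT}.

\section{Applications}\label{sec:app}

\begin{corollary}\label{cor:KT}
There are constants $c_8,c_9,c_{10}$ with the following property. Let $L(s,\pi)\in\mathfrak{S}(m)$, $A\geq2$, and $x\geq C(\pi)^{c_8A^2m^5}$. The formula of Theorem \ref{thm:main} holds with the error term \eqref{eq:KT} under any one of these conditions:
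\begin{enumerate}[\upshape(i)]
\item $A\leq4m$;
\item $\delta_\pi(t)\leq1/\log t$ for all $t\geq3$;
\item $\eta_\pi(x)\leq c_6(\log x)/(Am^3)$ or $\eta_\pi(x)\geq(\log x)/m^4$.
\end{enumerate}
In all cases, it holds with $c_9$ replaced by $c_9\min\{1,4m/A\}$.
\end{corollary}

Condition (ii) allows every $A$ for zero-free regions of the classical shape or narrower. The prime number theorems for standard and Rankin--Selberg $L$-functions in \cite[Theorems 2.4--2.6]{KT} use \eqref{eq:KT} only with $A=2$, or with $A=2(m+m')$ in degree $mm'$. Both choices fall under (i).

\begin{remark}
Some restriction on $A$ appears to be natural. For a fixed $L$-function, \eqref{eq:KT} with $A\asymp\sqrt{\log x}$ would give an error of
\[
O\big(x^{1-c}+x\exp(-\eta_\pi(x)+O(\sqrt{\log x}))\big)
\]
for some $c>0$. The analogous bound for Beurling zeta functions is false, by Broucke \cite[Theorem 1.6]{Broucke} with $f(u)=1/\log u$. His examples are not members of $\mathfrak{S}(m)$, so they do not disprove \eqref{eq:KT}.
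\end{remark}

\section{Zeros of $L$-functions in $\mathfrak{S}(m)$}\label{sec:zeros}

Let $L(s,\pi)\in\mathfrak{S}(m)$. We abbreviate $C=C(\pi)$ and $r=r_\pi$, and note that $m\leq\log C$. By (B), the function $Z(s)=(s(1-s))^rL(s,\pi)$ is entire of order at most $1$. Its zeros $\omega$ are the nontrivial zeros $\rho$, which have $0\leq\beta\leq1$, together with the points $-\mu_\pi(j)-2k$ for $k\geq0$, which have real part at most $1-1/m$. By (A) and Hadamard's factorization theorem,
\begin{gather}
\frac{Z'}{Z}(s)=\frac rs+\frac r{s-1}-\sum_{n=1}^\infty\frac{a_\pi(n)\Lambda(n)}{n^s}\qquad(\re(s)>1),\label{eq:series}\\
\frac{Z'}{Z}(s)-\frac{Z'}{Z}(s_0)=\sum_\omega\Big(\frac1{s-\omega}-\frac1{s_0-\omega}\Big)\qquad(Z(s)Z(s_0)\neq0).\label{eq:hadamard}
\end{gather}

\begin{lemma}\label{lem:local}
If $s=1+\theta+it$ with $0<\theta\leq1$, then
\[
\Big|\frac{Z'}{Z}(s)\Big|+\sum_\rho\re\frac1{s-\rho}+\sum_\omega\frac{\theta}{|s-\omega|^2}\ll\frac m\theta+m\log(C(|t|+3)).
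\]
\end{lemma}

\begin{proof}
The first term is bounded by \eqref{eq:series} and \eqref{eq:D1}. The second equals $\re\frac{\Lambda'}{\Lambda}(s,\pi)$. Indeed, the two differ by a constant by Hadamard's theorem, and both change sign under $s\mapsto1-\bar s$. Hence the second term is at most
\[
\Big|\frac{Z'}{Z}(s)\Big|+\frac{\log q_\pi}{2}+\frac12\sum_{j=1}^m\re\frac{\Gamma'}{\Gamma}\Big(\frac{s+\mu_\pi(j)}2\Big).
\]
This is acceptable because $\re\frac{\Gamma'}{\Gamma}(z)\leq\log(|z|+1)+O(1)$ for $\re(z)>0$. In the third term, the nontrivial zeros contribute no more than the second term, and the other zeros contribute at most $m\sum_{k\geq0}\theta/(\theta+2k)^2\ll m/\theta$.
\end{proof}

Given $T\geq3$, put
\begin{equation}\label{eq:y}
y=c_1m^{182m^4}(CT)^{144m^3},\qquad\cL=\log y,\qquad\sigma_0=1+\frac m\cL\leq1+\frac1{144}.
\end{equation}
The bound in Lemma \ref{lem:local} is then $O(\cL)$ for $\sigma_0\leq\re(s)\leq2$ and $|t|\leq T$. By \eqref{eq:D1}, we also have
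\begin{equation}\label{eq:l1}
\sum_{n=1}^\infty\frac{|a_\pi(n)|\Lambda(n)}{n^{\sigma_0}}\ll\cL.
\end{equation}
We work with the meromorphic function
\[
G(s)=\frac{Z'}{Z}(s)+\sum_{n\leq y}\frac{a_\pi(n)\Lambda(n)}{n^s}.
\]
It has the same poles and residues as $Z'/Z$, while its Dirichlet series involves only $n>y$. We first show that a zero makes $G$ large near the mirror image of that zero in the line $\re(s)=\sigma_0$.

\begin{lemma}\label{lem:detect}
Let $\rho$ be a nontrivial zero with $\beta\geq\frac12$ and $|\gamma|\leq T$. Put $d=\sigma_0-\beta$ and $s_0=\sigma_0+d+i\gamma$. For some constant $c_{11}$, we have
\[
\max_{|s-s_0|\leq d/2}|G(s)|\geq\cL e^{-c_{11}d\cL}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=d\cL\geq1$. Since $\sigma_0+d=\re(s_0)\leq2$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:s0}
\Big|\frac{Z'}{Z}(s_0)\Big|+\sum_\omega\frac d{|s_0-\omega|^2}\ll\cL.
\end{equation}
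Let $\omega_1,\ldots,\omega_N$ be the zeros of $Z$ with $|\omega-s_0|\leq10d$. By \eqref{eq:s0}, we have $N\ll\lambda$. Define
\[
P(s)=\prod_{j=1}^N\frac{s-\omega_j}{d},\qquad M(u)=\max_{|s-s_0|\leq ud}|d\,P(s)G(s)|\qquad(0<u\leq8).
\]
The product $PG$ is holomorphic for $|s-s_0|<10d$.

Suppose that $|s-s_0|\leq8d$. Each factor of $P(s)$ has modulus at most $18$, and every zero $\omega$ satisfies
\[
\Big|\frac{P(s)}{s-\omega}\Big|\leq\frac{5\cdot18^N}{|s_0-\omega|}.
\]
To see this, cancel a factor of $P$ if $\omega$ is one of the $\omega_j$, and use $|s-\omega|\geq|s_0-\omega|/5$ otherwise. It follows from \eqref{eq:hadamard} and \eqref{eq:s0} that $P(s)\frac{Z'}{Z}(s)\ll18^N\cL$. Since $\re(s)\geq\sigma_0-7d$, the sum over $n\leq y$ in $G(s)$ is $O(y^{7d}\cL)$ by \eqref{eq:l1}. Therefore
\[
M(8)\ll\lambda\,18^Ne^{7\lambda}\leq e^{O(\lambda)}.
\]

By Chebyshev's inequality, a monic polynomial of degree $N$ has modulus at least $4^{-N}$ somewhere on any real interval of length $1$. Apply this to $\prod_j(u-|\omega_j-s_0|/d)$. We obtain $u\in[3,4]$ such that $|P(s)|\geq4^{-N}$ on the whole circle $|s-s_0|=ud$. This circle meets no zero of $Z$, and it encloses $\rho$ because $|\rho-s_0|=2d$. By the argument principle,
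\[
1\leq\frac1{2\pi i}\oint_{|s-s_0|=ud}G(s)\,ds\leq4^{N+1}M(4).
\]

Hadamard's three circles theorem gives $M(4)^4\leq M(\frac12)M(8)^3$, so $M(\frac12)\geq e^{-O(\lambda)}$. The lemma follows because $|d\,P(s)|\leq18^N\lambda/\cL$ for $|s-s_0|\leq d/2$.
\end{proof}

On the other hand, $G$ is small on average.

\begin{lemma}\label{lem:mean}
We have
\[
\int_\R|G(\sigma_0+it)|^2\frac{T^2}{T^2+t^2}\,dt\ll m\cL.
\]
\end{lemma}

\begin{proof}
Put $b_n=a_\pi(n)\Lambda(n)n^{-\sigma_0}$. By \eqref{eq:series}, we have
\[
|G(\sigma_0+it)|\leq\frac{2m}{|\sigma_0-1+it|}+\Big|\sum_{n>y}b_nn^{-it}\Big|.
\]
The first term contributes $O(m^2/(\sigma_0-1))=O(m\cL)$. For the second, expanding the square gives
\[
\int_\R\Big|\sum_{n>y}b_nn^{-it}\Big|^2\frac{T^2}{T^2+t^2}\,dt=\pi T\sum_{n,n'>y}b_n\overline{b_{n'}}\,e^{-T|\log(n/n')|}.
\]
By \eqref{eq:D2}, the sum of $|b_{n'}|$ over each interval $(ye^{k/T},ye^{(k+1)/T}]$ with $k\geq0$ is $O(m/T)$. If $n$ lies in the $j$-th interval and $n'$ in the $k$-th, then the exponential is at most $e^{1-|j-k|}$. The right side is thus $O(m\sum_n|b_n|)$, which is $O(m\cL)$ by \eqref{eq:l1}.
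\end{proof}

Together, these lemmata give a log-free zero density estimate.

\begin{theorem}\label{thm:density}
There is a constant $c_7\geq1$ such that if $T\geq3$ and $y$ is given by \eqref{eq:y}, then
\[
\sum_{\beta\geq\frac12,\ |\gamma|\leq T}y^{-c_7(1-\beta)}\ll e^{c_7m}.
\]
\end{theorem}

\begin{proof}
The function $H(s)=TG(s)/(s-\sigma_0+T)$ is holomorphic and bounded for $\re(s)\geq\sigma_0$. Write $w=\sigma_0+it$. The Poisson formula for $H^2$ shows that
\[
|H(s)|^2\leq\frac1\pi\int_\R|H(w)|^2\,\frac{\re(s)-\sigma_0}{|s-w|^2}\,dt\qquad(\re(s)>\sigma_0).
\]
Let $\rho$, $d$, and $s_0$ be as in Lemma \ref{lem:detect}, and let $|s-s_0|\leq d/2$. Then $|G(s)|\leq3|H(s)|$ and $\re(s)-\sigma_0\leq3d/2$. Also $|s_0-w|=|\rho-w|\geq d$, so $|s-w|\geq|\rho-w|/2$. Since $d/|w-\rho|^2=\re\frac1{w-\rho}$, Lemma \ref{lem:detect} yields
\[
\cL^2e^{-2c_{11}d\cL}\ll\int_\R|H(w)|^2\,\re\frac1{w-\rho}\,dt.
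\]

Now sum over $\rho$. For every real $t$, we have
\[
\sum_{|\gamma|\leq T}\re\frac1{w-\rho}\ll\cL.
\]
This is Lemma \ref{lem:local} when $|t|\leq T$, and each term decreases as $t$ moves away from $[-T,T]$. By Lemma \ref{lem:mean}, the sum of $e^{-2c_{11}d\cL}$ over our zeros is therefore $O(m)$. Since $d\cL=m+(1-\beta)\cL$, we may take $c_7=2c_{11}+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

Let $A\geq2$ and $x\geq C^{c_5Am^4}$. Put
\[
T=x^{4c_6/(Am^3)},\qquad h=T^{-1/3},\qquad\nu=\min\{1,(1-\beta_0)\log x\},
\]
and define $y$ and $\cL$ by \eqref{eq:y}. We have $\log T\geq4c_5c_6m\log C$ and
\[
\cL\ll m^4\log C+m^3\log T\leq(c_5^{-1}+4c_6)\frac{\log x}{A}.
\]
Choosing $c_6$ small and then $c_5$ large, we ensure that $\log x\geq4$ and
\begin{equation}\label{eq:params}
\max\{c_7,c_3^{-1}\}\,\cL\leq\frac{\log x}{2A},\qquad T\geq C^{12(c_2+3)m}.
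\end{equation}
In particular, $x\geq y\geq T^{144m^3}$ and $e^{2h}<2$. Let $\sum'$ denote a sum over the nontrivial zeros $\rho\neq\beta_0$ with $\beta>1-\frac1{4m}$ and $|\gamma|\leq T$.

\begin{lemma}\label{lem:explicit}
We have
\[
\sum_{n\leq x}a_\pi(n)\Lambda(n)=rx-\frac{x^{\beta_0}}{\beta_0}+O\Big(\sideset{}{'}\sum_\rho\frac{x^\beta}{|\gamma|+3}+m^2hx\log C\Big).
\]
\end{lemma}

\begin{proof}
Consider the continuous weight
\[
\phi(v)=\frac1{h^2}\int_0^h\!\int_0^h\mathbf{1}_{[1,x]}(ve^{-u_1-u_2})\,du_1\,du_2.
\]
It takes values in $[0,1]$, equals $1$ on $[2,x]$, and vanishes outside $(1,xe^{2h})$. By \eqref{eq:D2} with $1/(2h)$ in place of $T$, replacing our sum by $\sum_na_\pi(n)\Lambda(n)\phi(n)$ costs $O(mhx)$. The Mellin transform of $\phi$ is the entire function
\[
\Phi(s)=\frac{x^s-1}{s}\Big(\frac{e^{hs}-1}{hs}\Big)^2.
\]
For $\re(s)\leq2$, it satisfies
\begin{equation}\label{eq:Phi}
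\Phi(s)\ll x^{\max\{\re(s),0\}}\min\Big\{\log x,\frac1{|s|}\Big\}\min\Big\{1,\frac1{h|s|}\Big\}^2.
\end{equation}

Apply Mellin inversion on the line $\re(s)=2$, and insert \eqref{eq:series} and \eqref{eq:hadamard} with $s_0=2$. By Lemma \ref{lem:local}, the absolute values of the terms in \eqref{eq:hadamard} sum to $O_\pi(|t|\log(|t|+3))$ at $s=2+it$. Hence \eqref{eq:Phi} lets us integrate term by term. Constants contribute multiples of $\phi(1)=0$, and each $1/(s-\omega)$ contributes $\Phi(\omega)$ on closing the contour to the left. Thus
\[
\sum_{n=1}^\infty a_\pi(n)\Lambda(n)\phi(n)=r\Phi(1)+r\Phi(0)-\sum_\omega\Phi(\omega).
\]
The first two terms equal $rx+O(mhx)$.

Note that $x^{-1/(4m)}\log x\ll mx^{-1/(8m)}\leq mh^2$. If $\re(\omega)\leq1-\frac1{4m}$ or $|\im(\omega)|>T$, then \eqref{eq:Phi} gives
\[
\Phi(\omega)\ll\Big(\frac{x^{1-1/(4m)}\log x}{h}+\frac{x}{h^2T}\Big)\frac1{|2-\omega|^2}\ll\frac{mhx}{|2-\omega|^2}.
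\]
By Lemma \ref{lem:local} at $s=2$, these zeros contribute $O(m^2hx\log C)$.

If $\beta_0>1-\frac1{4m}$, then $\beta_0$ is a simple zero and $\Phi(\beta_0)=x^{\beta_0}/\beta_0+O(hx)$. Otherwise, $x^{\beta_0}/\beta_0$ is itself $O(hx)$. The remaining zeros are those in $\sum'$, and for them $\Phi(\rho)\ll x^\beta/(|\gamma|+3)$.
\end{proof}

\subsection{Estimating the sum over zeros}

\begin{lemma}\label{lem:sum}
We have
\[
\sideset{}{'}\sum_\rho\frac{x^{\beta-1}}{|\gamma|+3}\ll\nu\,e^{c_7m}e^{-(1-\frac1A)\eta_\pi(x)}.
\]
\end{lemma}

\begin{proof}
Let $\rho$ occur in the sum. We claim that
\begin{equation}\label{eq:three}
\frac{x^{\beta-1}}{|\gamma|+3}\leq e^{-\eta_\pi(x)},\qquad x^{-\frac{1-\beta}{2A}}\ll\nu,\qquad x^{-\frac{1-\beta}{2A}}\leq y^{-c_7(1-\beta)}.
\end{equation}

The first bound holds whenever $1-\beta\geq\delta_\pi(|\gamma|+3)$. By (E), this condition can fail only if $\gamma=0$. In that case $\max\{\frac34,1-\delta_\pi(3)\}<\beta<\beta_0$. No region in (E) contains both $\beta$ and $\beta_0$, so $1-\beta>\delta_\pi(t)$ for every $t>3$. Letting $t\to3$ gives the first bound again.

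The second bound is trivial if $\nu=1$. Otherwise, $\beta_0>\frac12$. The quantity $Q$ in (F) is at most $\cL$, so $Q/c_3\leq(\log x)/(2A)$ by \eqref{eq:params}. Then (F) gives
\[
x^{-\frac{1-\beta}{2A}}\leq e^{-(1-\beta)Q/c_3}\leq\frac{(1-\beta_0)Q}{c_4}\ll(1-\beta_0)\log x=\nu.
\]
The third bound follows from \eqref{eq:params}.

Using all of \eqref{eq:three}, we find that
\[
\frac{x^{\beta-1}}{|\gamma|+3}\leq\Big(\frac{x^{\beta-1}}{|\gamma|+3}\Big)^{1-\frac1A}x^{-\frac{1-\beta}{A}}\ll e^{-(1-\frac1A)\eta_\pi(x)}\,\nu\,y^{-c_7(1-\beta)}.
\]
The lemma now follows from Theorem \ref{thm:density}.
\end{proof}

\subsection{Completion of the proof}

By (F), we have $\nu\geq C^{-c_2m}$. Since $m^2\log C\leq C^3$, the lower bound for $T$ in \eqref{eq:params} shows that
\[
m^2h\log C\leq\nu T^{-1/4}=\nu x^{-c_6/(Am^3)}.
\]
Lemmata \ref{lem:explicit} and \ref{lem:sum} therefore give the formula of Theorem \ref{thm:main} with $\nu x$ in place of the factor $x-x^{\beta_0}/\beta_0$. Finally, $1/\beta_0\leq e^{2(1-\beta_0)}$ and $\log x\geq4$, so
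\[
x-\frac{x^{\beta_0}}{\beta_0}\geq x\big(1-e^{-\frac12(1-\beta_0)\log x}\big)\gg\nu x.
\]
This proves Theorem \ref{thm:main}.\qed

\section{Proof of Corollary \ref{cor:KT}}\label{sec:cor}

Take $c_8=\max\{c_5,c_7,4/c_6^2\}$, $c_9=\frac14\min\{c_6,1\}$, and $c_{10}=2c_7$. Then Theorem \ref{thm:main} applies, $e^{c_7m}\ll m^{c_{10}m^3}$, and $\log x\geq c_8A^2m^6$. Case (i) and the final assertion follow at once.

If $\eta_\pi(x)\leq c_6(\log x)/(Am^3)$, then the first error term in Theorem \ref{thm:main} is at most the second. This covers (ii) as well, since taking $t=e^{\sqrt{\log x}}$ in the definition of $\eta_\pi(x)$ gives
\[
\eta_\pi(x)\leq2\sqrt{\log x}\leq\frac{c_6\log x}{Am^3}.
\]
If $\eta_\pi(x)\geq(\log x)/m^4$, apply Theorem \ref{thm:main} with $2$ in place of $A$. Since $e^{c_7m}\leq x^{1/(4m^4)}$, both error terms are then at most $x^{-c_9/m^4}$.\qed

\begin{thebibliography}{99}

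\bibitem{Broucke}
F.~Broucke.
\newblock On the connection between zero-free regions and the error term in the prime number theorem.
\newblock arXiv:2507.13780, 2025.

\bibitem{FI}
J.~B. Friedlander and H.~Iwaniec.
\newblock Sifting for small primes from an arithmetic progression.
\newblock arXiv:2303.06122, 2023.

\bibitem{Gallagher}
P.~X. Gallagher.
\newblock A large sieve density estimate near $\sigma=1$.
\newblock {\em Invent. Math.}, 11:329--339, 1970.

\bibitem{KT}
I.~Kaneko and J.~Thorner.
\newblock Highly uniform prime number theorems.
\newblock {\em Ann. Inst. Fourier}, 75(5):1901--1923, 2025.
\newblock Our references are to the version arXiv:2203.09515.

\bibitem{Linnik}
U.~V. Linnik.
\newblock On the least prime in an arithmetic progression, I and II.
\newblock {\em Rec. Math. [Mat. Sbornik] N.S.}, 15(57):139--178, 347--368, 1944.

\bibitem{MMT}
K.~Matom\"aki, J.~Merikoski, and J.~Ter\"av\"ainen.
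\newblock Primes in arithmetic progressions and short intervals without $L$-functions.
\newblock arXiv:2401.17570, 2024.

\bibitem{Montgomery}
H.~L. Montgomery.
\newblock {\em Ten lectures on the interface between analytic number theory and harmonic analysis}.
\newblock CBMS Regional Conference Series in Mathematics 84, Amer. Math. Soc., 1994.

\bibitem{Pintz}
J.~Pintz.
\newblock On the remainder term of the prime number formula II. On a theorem of Ingham.
\newblock {\em Acta Arith.}, 37:209--220, 1980.

\bibitem{ST}
K.~Soundararajan and J.~Thorner.
\newblock Weak subconvexity without a Ramanujan hypothesis.
\newblock {\em Duke Math. J.}, 168:1231--1268, 2019.
\newblock With an appendix by F.~Brumley.

\bibitem{Thorner}
J.~Thorner.
\newblock Power sums and Siegel-type zero-free regions for $L$-functions.
\newblock arXiv:2608.12257, 2026.

\bibitem{TZ}
J.~Thorner and A.~Zaman.
\newblock A unified and improved Chebotarev density theorem.
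\newblock {\em Algebra Number Theory}, 13(5):1039--1068, 2019.

\end{thebibliography}

\end{document}
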